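# Optimality of the 1/t Modification Factor among All Adaptive Rules in the Wang-Landau Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest error that the Wang-Landau algorithm can reach through the choice of its modification factor, in the generic setting where each step draws one of $N$ bins from the current biased distribution. The factor may depend on the whole history and even on the exact density of states. If it is bounded and the initial errors are spread out, the mean-square relative error after $T\gg N$ steps exceeds $(1-\varepsilon)N/T$, except with probability $3Te^{-cN}$. The $1/t$ algorithm attains this bound with the same constant. Hence no information supplied through the modification factor improves on the $1/t$ algorithm before an exponentially long time. This time scale is sharp: a bounded rule that knows the density of states makes the error exactly zero in expected time $e^{O(N)}$.

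## I. Introduction

The Wang-Landau (WL) algorithm [1] estimates a density of states by multiplying the estimate in each visited bin by a modification factor $f$. Its accuracy depends on how $f$ is reduced. The original prescription halves $\ln f$ in stages and leaves a residual error, which Belardinelli and Pereyra removed by taking $\ln f=N/t$ [2].

Zhou and Su [3] asked for the best possible choice of $f$. They worked in the generic setting of Zhou and Bhatt [4], where the next bin is drawn directly from the current biased distribution. Their rule maximizes the expected progress in one step, and it uses the true error of the estimate. With a small-error expansion, they placed the error of this rule between $1/t$ and $1/\sqrt t$. They also suggested that beating $1/\sqrt t$ requires external information.

Later work has treated the algorithm as a stochastic approximation [5]. Fort *et al.* [6] proved a central limit theorem for deterministic schedules and a Metropolis sampler. Among schedules proportional to $1/t$, they found the smallest covariance at $N/t$. Tan [7] derived asymptotically optimal gains for related schemes, and Zhang *et al.* [8] found the inverse-time formula to be the best deterministic schedule in a linearized description. Simulations place the optimum between $N/t$ and $2N/t$ [9]. The generic process at fixed $f$ was studied recently by McNulty and Raban [10].

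These optimality results concern prescribed schedules at fixed $N$ and large $t$. They do not cover a factor that responds to the true error, which is the situation of Ref. [3]. The Cramér-Rao bound does not cover it either, since such a rule already knows the answer. It can wait for a favorable configuration, gamble on a large step, and try again after a failure.

The purpose of this paper is to solve the optimization problem over all such rules. We raise the lower bound of Ref. [3] from $1/t$ to $1/\sqrt t$, find its sharp constant, and identify the time scale on which it holds. The bound applies to each individual density of states and involves no linearization.

Section II states the results, Sec. III proves them, and Sec. IV discusses their scope. We use exponential drift estimates in the manner of Hajek [11]. Supermartingales were used to show that adaptively steered random walks cannot be localized in high dimension by Peres, Popov and Sousi [12], and our lower bound is in the same spirit.

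## II. Optimal modification factor

Let $g_i$ and $\bar g_i(t)$ be the exact and estimated densities of states in $N\ge2$ bins, and write $\langle\cdot\rangle$ for the average over bins. Put

$$
x_i=\ln\frac{\bar g_i}{g_i},\qquad Z=\sum_ie^{-x_i},\qquad p_i=\frac{e^{-x_i}}{Z}.
$$

At time $t$ a factor $f_t\in[1,f_*]$ is chosen. A bin $l$ is then drawn from $p(t)$, and $x_l$ increases by $\gamma_t=\ln f_t$. A *rule* is any way of choosing $f_t$ from the information $\mathcal F_t$ available before the draw. This information may include $g$, the whole history, and auxiliary random numbers. We take $f_*\ge e$ and write $\Gamma=\ln f_*$. The start $x(0)$ is fixed, with range $R=\max_ix_i(0)-\min_ix_i(0)$.

Since the normalization of $\bar g$ is arbitrary, we measure the mean-square relative error by

$$
M(x)=\min_{\lambda>0}\big\langle(\lambda e^{x_i}-1)^2\big\rangle ,
$$

and write $M(t)=M(x(t))$. Two other common measures are the variance $\sigma^2$ of the $x_i$ and the fluctuation $S=\sum_i(p_i-1/N)^2$ used in Ref. [3]. For small errors, $M\approx\sigma^2\approx NS$. Throughout, $C$ denotes an absolute constant that may change from line to line.

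The first result gives the error of the $1/t$ algorithm uniformly in $N$.

**Theorem 1.** There is an absolute integer $k_0$ with the following property. Let $t_0=\lceil k_0N(2R+\ln k_0)\rceil$ and $\ln f_t=N/\max\{t-t_0,\,k_0N\}$. Then, for $n\ge k_0N$,

$$
\mathbb E\,M(t_0+n)\le\frac Nn\left(1+\frac4N+C\sqrt{\frac Nn}\right).
$$

Any upper bound on $R$ can be used in $t_0$, so this schedule needs no further knowledge of $g$.

A lower bound must exclude starts that are already almost exact. If all bins are correct except one, which is too low by at most $\Gamma$, a single step removes the error with probability at least $1/N$. We therefore assume, for some $a\in(0,1]$:

**(A)** No closed interval of length $a$ contains more than $N/2$ of the numbers $x_i(0)$.

Our main result is the following.

**Theorem 2.** For $\varepsilon\in(0,1)$ and $a\in(0,1]$ there is a constant $K=K(\varepsilon,a)$ such that, for every start satisfying (A), every rule, and every integer $T\ge Kf_*^3N$,

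$$
P\left(\min_{t\le T}M(t)\le(1-\varepsilon)\frac NT\right)\le 3T\exp\left(-\frac{N}{Kf_*^3}\right).
$$

The same holds with $\sigma^2$ or $NS$ in place of $M$.

Fix $a$ and $f_*$, and let $N\to\infty$ with $T/[N(R+1)]\to\infty$ and $\ln T=o(N)$. The two theorems together give

$$
\boxed{\ \inf_{\text{rules}}\ \mathbb E\,M(T)=(1+o(1))\,\frac NT\ }\tag{1}
$$

and the $1/t$ algorithm attains this value.

The value in Eq. (1) is easy to guess. For small errors, $N\,\mathbb E\Delta\sigma^2\approx\gamma^2-2\gamma\sigma^2\ge-\sigma^4$. This is the one-step optimization of Ref. [3], and formal integration gives $\sigma^2\gtrsim N/t$. The argument is not a proof, however, and the next result shows that its conclusion can fail.

**Theorem 3.** For every start:

(a) There is a rule with $f_t\le e$ for which $M(t)=0$ from a random time $\tau$ onward, with $\mathbb E\tau\le2NR+e^{CN}$.

(b) If $f_*\ge e^RN^3$, there is a rule that reaches $M=0$ within $N\lceil2N\ln N\rceil$ steps with probability at least $1-C(\ln N)^2/N$.

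Thus the restrictions on $T$ and $f_*$ in Theorem 2 are both needed. For fixed $a$, $f_*$ and $R\le e^{O(N)}$, the least expected time to reach zero error is $e^{\Theta(N)}$. For bounded $R$ and starts satisfying (A), polynomial time is possible with $f_*$ of order $N^3$. It is impossible with $f_*\le N^\beta$ for any $\beta<1/3$.

## III. Asymptotic behavior with the optimal $f$

Expectations of one-step increments below are conditional on $\mathcal F_t$. We write $y=1-1/f$.

### A. Upper bound

To prove Theorem 1, put $w_i=1/(Np_i)$, which is proportional to $e^{x_i}$. Define

$$
V=\langle(w-1)^2\rangle,\qquad W=\langle w\rangle-1,\qquad \nu=N\sum_ip_i^2\ge1 .
$$

Then $M\le V$. Since $\langle1/w\rangle=1$, we have $W=\langle(w-1)^2/w\rangle\ge0$. Keeping only the bin with the largest $p_i$ in this average, and separately using the Cauchy-Schwarz inequality, gives

$$
\nu/N\le p_{\max}\le W+2/N,\qquad W\le\sqrt V. \tag{2}
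$$

Let $b=f-1$, so that $b-y=by$. If bin $l$ is drawn, then $\Delta w_i=-yp_lw_i$ for $i\ne l$, and $\Delta w_l=b(w_l-1/N)$. Therefore $N\,\mathbb E\Delta w_i=-y\nu w_i+b-byp_i$. Using $\sum_i(w_i-1)p_i=0$, we obtain

$$
N\,\mathbb E\Delta V\le-2y\nu(V+W)+2bW+b^2(1+W)+y^2\langle w^2\rangle N\sum_ip_i^3 .
$$

The last two terms bound $\mathbb E\sum_i(\Delta w_i)^2$. By Eq. (2),

$$
\langle w^2\rangle N\sum_ip_i^3\le(1+V+2W)\,\nu p_{\max}\le3\nu(V+W)+2W+4/N .
$$

For $y\le2/3$ it follows that

$$
N\,\mathbb E\Delta V\le-(2y-3y^2)V+b^2\big(1+4/N+8\sqrt V\big).
$$

Now use $8\sqrt V\le4\sqrt\gamma+4V/\sqrt\gamma$ and $b,y=\gamma+O(\gamma^2)$. For a deterministic $0<\gamma\le1/10$, the mean $v_t=\mathbb EV(t)$ satisfies

$$
N(v_{t+1}-v_t)\le-(2-C_0\sqrt\gamma)\,\gamma v_t+\gamma^2(1+4/N+C_0\sqrt\gamma), \tag{3}
$$

with an absolute constant $C_0\ge4$. Choose an integer $k_0\ge4C_0^2$.

While $\gamma=1/k_0$, Eq. (3) and $v_0\le e^{2R}$ give $v_t\le e^{2R-t/(k_0N)}+3/k_0$. Hence $u_n=(n/N)v_{t_0+n}$ is at most $4$ at $n=k_0N$. For $n\ge k_0N$, put $e_n=C_0\sqrt{N/n}\le1/2$. Then Eq. (3) yields

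$$
nu_{n+1}\le(n-1+e_n)u_n+1+4/N+2e_n .
$$

By induction $u_n\le8$, and so $nu_{n+1}\le(n-1)u_n+1+4/N+10e_n$. Summing over $n$ gives $u_n\le1+4/N+C\sqrt{N/n}$, which proves Theorem 1. ∎

### B. Lower bound

A rule could beat the estimate of Sec. II in two ways. The error might be concentrated in a few bins, so that a few lucky steps remove it. Alternatively, a few bins might carry most of the probability, so that the next draw is predictable. We handle the first possibility with a truncated error, and then show that the second is exponentially unlikely when it matters.

We use the following consequence of the maximal inequality for nonnegative supermartingales. If $\zeta_k$ is $\mathcal F_{k+1}$-measurable and $\mathbb E[e^{\zeta_k}\mid\mathcal F_k]\le1$, then

$$
P\Big(\sum_{k=s}^{t-1}\zeta_k\ge z\ \text{ for some }0\le s<t\le T\Big)\le Te^{-z}. \tag{4}
$$

Let $\eta\le1/100$ be a small number, to be chosen in terms of $\varepsilon$ alone.

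#### 1. A truncated error

For a length $0<\ell\le\eta^2$, define

$$
\psi(u)=1-e^{-u^2/2},\qquad u_{ij}=\frac{x_i-x_j}{\ell},\qquad U_i=\frac1N\sum_j\psi(u_{ij}),\qquad U=\langle U_i\rangle .
$$

The function $\psi$ is 1-Lipschitz and satisfies $\frac13\min(u^2,1)\le\psi(u)\le\min(u^2/2,1)$. One step changes $U$ by at most $2/N$.

**Lemma 1.** $\ell^2U\le(1+3\eta)\min\{M,\sigma^2,NS\}$.

*Proof.* The bound by $\sigma^2$ follows from $\psi(u)\le u^2/2$. For $M$, let $z_i=\lambda e^{x_i}$ with the minimizing $\lambda$. On pairs with $z_i,z_j\ge1-\eta$ we have $|x_i-x_j|\le|z_i-z_j|/(1-\eta)$, so these pairs contribute at most $M/(1-\eta)^2$ to $\ell^2U$. The other pairs form a fraction at most $2M/\eta^2$ and contribute at most $2\eta^2M$. Finally, $NS\ge M(-x)$ and $U(-x)=U(x)$. ∎

Call the bins in $A=\{i:U_i>\eta\}$ *outliers*, and write $p(A)$ for their total probability. Note that $|A|\le NU/\eta$. The next lemma is an exponential form of the one-step optimization, valid for steps of every size.

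**Lemma 2.** Suppose that $\eta$ is below an absolute constant, $N\ge1/\eta$, and $p(A)\le\eta^2$. Then, for every $\gamma\ge0$,

$$
\mathbb E\,e^{-\eta N\Delta U}\le\exp(\eta\kappa\ell^2U^2),\qquad \kappa=1+C\eta .
$$

*Proof.* Put $s=\gamma/\ell$ and $r=\sqrt{2\psi(s)}$. If bin $l$ is drawn, $N\Delta U$ equals

$$
D_l=\frac2N\sum_j\big[\psi(u_{lj}+s)-\psi(u_{lj})\big]-\frac{r^2}N .
$$

The last term cancels the term $j=l$. Thus $|D_l|\le2\min(s,1)$ and $D_l^2\le6r^2$.

Let $\xi$ be a standard Gaussian variable, so that $\psi(u)=\mathbb E_\xi(1-\cos\xi u)$. Then

$$
\psi(u+s)-\psi(u)=\psi(s)-\mathbb E_\xi[(1-\cos\xi u)(1-\cos\xi s)]+J(u),
$$

where $J(u)=\mathbb E_\xi[\sin\xi u\,\sin\xi s]$. With $h=e^{-u^2/2}$, a direct calculation gives

$$
\mathbb E_\xi(1-\cos\xi u)^2=\tfrac12\psi(u)^2(3+2h+h^2)\le3\psi(u)^2 .
$$

By the Cauchy-Schwarz inequality,

$$
\psi(u+s)-\psi(u)\ge\tfrac12r^2\,[1-3\psi(u)]+J(u). \tag{5}
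$$

The function $J$ is odd, and $p_l-p_j=-(p_l+p_j)\tanh(\ell u_{lj}/2)$. Symmetrizing in $l$ and $j$ gives

$$
\sum_{l,j}p_lJ(u_{lj})=-\sum_{l,j}p_l\tanh(\ell u_{lj}/2)\,J(u_{lj}). \tag{6}
$$

To bound the summand, write $J(u)-r\psi'(u)=\mathbb E_\xi[\sin\xi u\,(\sin\xi s-r\xi)]$. We have $\mathbb E_\xi(\sin\xi s-r\xi)^2\le Cr^4$. For $s\ge1$ this holds because $2/3\le r^2\le2$. For $s\le1$ it follows from $|\sin\xi s-\xi s|\le\xi^2s^2/2$, $|s-r|\le s^3$ and $s^2\le3r^2/2$. Also $\mathbb E_\xi\sin^2\xi u\le2\psi(u)$ and $|\tanh(\ell u/2)|\le\sqrt{3\psi(u)}$. Therefore

$$
\tanh(\ell u/2)\,J(u)\le\ell r\chi(u)+Cr^2\psi(u),\qquad\chi(u)=\tfrac12u^2e^{-u^2/2}. \tag{7}
$$

Since $\sum_lp_lU_l\le\eta+\eta^2$, Eqs. (5)–(7) give

$$
\sum_lp_lD_l\ge(1-C\eta)r^2-2\ell rX,\qquad X=\frac1N\sum_{l,j}p_l\chi(u_{lj}).
$$

It remains to compare $X$ with $U$. For all $i,j$,

$$
p_j\ge p_ie^{-\ell|u_{ij}|}\ge p_ie^{-\ell^2/2}[1-\psi(u_{ij})].
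$$

Summing over $j$ shows that $Np_i\le1+2\eta$ for $i\notin A$. Moreover $\chi(u)\le e^{-u^2/4}\psi(u)$, so $e^{\ell|u|}\chi(u)\le e^{\ell^2}\psi(u)$. It follows that

$$
p_l\chi(u_{lj})\le(1+3\eta)\,\psi(u_{lj})/N
$$

whenever at least one of $l,j$ lies outside $A$. Pairs of outliers contribute at most $p(A)|A|/N\le\eta U$ to $X$. Hence $X\le(1+4\eta)U$.

Finally, $e^{-z}\le1-z+z^2$ for $|z|\le1$, so

$$
\ln\mathbb E\,e^{-\eta D_l}\le\eta\big[2(1+4\eta)\ell rU-(1-C\eta)r^2\big].
$$

Maximizing over $r$ proves the lemma. ∎

#### 2. The outliers carry little probability

We now show that the hypothesis of Lemma 2 holds whenever $U$ is small. Set

$$
q_*=\frac{a}{4e^{17}f_*},\qquad q_0=24\Gamma,\qquad H=\frac{40q_0^2}{\eta^2q_*},\qquad \Phi_0=\frac{Nq_0^2}{H},\qquad\delta=\frac{\eta^3q_*}{4H}.
$$

**Lemma 3.** Assume (A), $\ell\le a/3$ and $\Phi_0\ge\Gamma$. Then $U(0)>\delta$. Outside an event of probability $4\Gamma Te^{-N}+Te^{-\Phi_0/(6\Gamma)}$ or less, every $t\le T$ with $U(t)\le\delta$ has $p(A)\le\eta^2$.

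*Proof.* The mean increment of $e^{x_i}$ is $(f-1)/Z$, the same for all bins. This property is familiar from self-healing umbrella sampling [13]. It suggests comparing the bins with a common level $L$:

$$
L_0=\min_ie^{x_i(0)},\qquad L_{t+1}=L_t+\frac{\gamma_t}{Z_t},\qquad q_i=Le^{-x_i},\qquad Q=\sum_iq_i .
$$

Then $p_i=q_i/Q$. We bound $Q$ from below and $\sum_{i\in A}q_i$ from above.

*Few bins rise far above the level.* Let $Y_i=e^{x_i(t)}-e^{x_i(0)}$. For a constant $B>0$, put $\Pi_t=\prod_i(1+Y_i/B)$. Since $f-1\le f_*\gamma$,

$$
\mathbb E\,\Pi_{t+1}=\Pi_t\Big(1+\sum_l\frac{f_t-1}{Z_t(B+Y_l)}\Big)\le\Pi_t\,e^{Nf_*(L_{t+1}-L_t)/B}.
$$

By the maximal inequality, $\Pi_t\le\exp(N+Nf_*L_t/B)$ for all $t$, except with probability $e^{-N}$.

We have $1/Z_t\le L_0e^{\Gamma t}$, and hence $L_t\le L_0e^{2\Gamma t}$. Apply the preceding bound to $B=f_*L_0e^k$ for $k=0,\dots,\lceil2\Gamma T\rceil$. These are at most $4\Gamma T$ values. At each $t\le T$, one of them satisfies $f_*L_t\le B\le ef_*L_t$, and for this value $\Pi_t\le e^{2N}$. Consequently,

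$$
Y_i\le e^{17}f_*L_t\quad\text{for all but at most }N/8\text{ bins}. \tag{8}
$$

Suppose that $U(t)\le\delta$. Some bin $k$ has $U_k\le\delta$, so at least $(1-3\delta)N\ge7N/8$ bins lie within $\ell$ of $x_k$. Those among them that have risen by at most $a/3$ started in an interval of length $2\ell+a/3\le a$. By (A), there are at most $N/2$ of these. At least $3N/8$ bins have therefore risen by more than $a/3$. In particular, $U(0)>\delta$.

A bin that has risen by more than $a/3$ satisfies $e^{x_i}\le4Y_i/a$. By Eq. (8), at least $N/4$ bins then have $q_i\ge q_*$. Thus

$$
U(t)\le\delta\quad\Longrightarrow\quad Q(t)\ge q_*N/4. \tag{9}
$$

*Bins far below the level have little weight.* Let $G(0)=0$ and $G'(q)=\min(q/H,1)$, and put $\Phi=\sum_iG(q_i)$. The function $G$ is convex, and

$$
\tfrac12qG'(q)\le G(q)\le qG'(q),\qquad q-\tfrac12H\le G(q)\le\frac{q^2}{2H}.
$$

One step replaces each $q_i$ by $q_i+\gamma p_i$ and then multiplies the entry of the drawn bin by $e^{-\gamma}$. Convexity gives

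$$
\Delta\Phi\le\gamma\sum_ip_iG'(q_i+\Gamma)-yG(q_l)\le\Gamma .
$$

If $q_i<q_0$, then $p_iG'(q_i+\Gamma)\le2q_0^2/(HQ)$. If $q_i\ge q_0$, then $G'(q_i+\Gamma)\le2G'(q_i)$, and $y\ge\gamma/(2\Gamma)$ gives $yG(q_i)\ge6\gamma G'(q_i)$.

Take $\theta=1/(6\Gamma)$. Using $e^{-z}\le1-z/2$ on $[0,1]$, we get

$$
\mathbb E\,e^{-\theta yG(q_l)}\le1-3\theta\gamma\sum_{q_i\ge q_0}p_iG'(q_i).
$$

Combining these estimates,

$$
\ln\mathbb E\,e^{\theta\Delta\Phi}\le\frac{\theta\gamma}{Q}\Big[2\Phi_0-\sum_{q_i\ge q_0}q_iG'(q_i)\Big]\le\frac{\theta\gamma}Q\,(3\Phi_0-\Phi).
$$

Initially all $q_i\le1$, so $\Phi<3\Phi_0$. Upward jumps are at most $\Gamma\le\Phi_0$. To exceed $5\Phi_0$, the process must therefore gain $\Phi_0$ during a period in which $\Phi\ge3\Phi_0$. Apply Eq. (4) with $\zeta=\theta\Delta\Phi\,\mathbf 1\{\Phi\ge3\Phi_0\}$. Except with probability $Te^{-\theta\Phi_0}$, we have $\Phi\le5\Phi_0$ up to time $T$.

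When $U\le\delta$, we have $|A|\le\delta N/\eta$. Equation (9) now gives

$$
p(A)\le\frac{\Phi+H|A|/2}{Q}\le\frac{5\Phi_0+H\delta N/(2\eta)}{q_*N/4}=\eta^2 .\qquad∎
$$

#### 3. Proof of Theorem 2

Let $\delta_j=\delta(1+\eta)^{-j}$, and let $m$ be the first index with $\delta_m\le\eta\delta$. Choose $\ell$ by

$$
\ell^2\delta_m=(1+3\eta)(1-\varepsilon)N/T. \tag{10}
$$

Since $\Gamma^2\le f_*$, the numbers $1/\delta_m$ and $\Gamma N/\Phi_0$ are both at most $f_*^3$ times a constant depending on $\eta$ and $a$. We may assume $N\ge Kf_*^3$, since otherwise the claimed bound exceeds one. For $K$ large enough, this assumption and $T\ge Kf_*^3N$ imply

$$
\ell\le\min(\eta^2,a/3),\qquad\Phi_0\ge\Gamma,\qquad N\ge4/(\eta^2\delta_m).
$$

By Lemma 1, it suffices to show that $U$ is unlikely to reach $\delta_m$ by time $T$.

Call a time *regular* if $U\le\delta$ and $p(A)\le\eta^2$. Put $\zeta=-\eta N\Delta U-\eta\kappa\ell^2U^2$ at regular times, and $\zeta=0$ otherwise. Lemma 2 allows us to apply Eq. (4). Except with probability $T\exp(-\eta^3\delta_mN/2)$, every period $[s,t)$ of regular times with $t\le T$ satisfies

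$$
U(s)-U(t)\le\tfrac12\eta^2\delta_m+\frac{\kappa\ell^2}N\sum_{k=s}^{t-1}U(k)^2. \tag{11}
$$

Work outside this exceptional event and that of Lemma 3. Then every time up to $T$ with $U\le\delta$ is regular.

Suppose that $U(\tau)\le\delta_m$ for some $\tau\le T$. For $0\le j\le m$, let $s_j$ be the earliest time from which $U\le\delta_j$ holds through $\tau$. Because $U(0)>\delta$, we have $U(s_j)\ge\delta_j-2/N$. Apply Eq. (11) to $[s_j,s_{j+1})$, and use $\delta_j-\delta_{j+1}\ge\eta\delta_m$. This gives

$$
s_{j+1}-s_j\ge\frac{(1-\eta)N}{\kappa\ell^2}\,\frac{\delta_j-\delta_{j+1}}{\delta_j^2}
=\frac{(1-\eta)N}{(1+\eta)\kappa\ell^2}\left(\frac1{\delta_{j+1}}-\frac1{\delta_j}\right).
$$

Summing over $j<m$ and using Eq. (10),

$$
\tau\ge\frac{(1-\eta)^2}{(1+\eta)(1+3\eta)\kappa}\,\frac T{1-\varepsilon}.
$$

For $\eta$ small enough in terms of $\varepsilon$, the right side exceeds $T$, a contradiction.

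The total exceptional probability is at most

$$
4\Gamma Te^{-N}+Te^{-\Phi_0/(6\Gamma)}+Te^{-\eta^3\delta_mN/2}.
$$

For large $K$, each term is at most $T\exp[-N/(Kf_*^3)]$. ∎

### C. Exact convergence

We now prove Theorem 3. At fixed $f$, the relative heights of the bins form a recurrent chain [10]. Part (a) uses a quantitative version of this fact, which we obtain from Rubin's exponential-clock construction [14].

**Lemma 4.** Fix $\gamma\in[1/2,1]$ and start from a vector $x$ of range $R$. Let $z\in x+\gamma\mathbb Z^N$ have range at most $1$. The expected number of steps until the process equals $z$, up to an additive constant, is at most $2NR+e^{CN}$.

*Proof.* Let the bins evolve independently in continuous time, with $x_i$ increasing by $\gamma$ at rate $e^{-x_i}$. The sequence of jumps is exactly the WL process. We divide continuous time into trials.

At the start of a trial, let $h=\max_ix_i$. Shift $z$ by a common multiple of $\gamma$ so that all $z_i\in[h,h+2]$, and run for time $4e^{h+2}$. The mean time for bin $i$ to reach $z_i$ is at most

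$$
\sum_{k\ge1}e^{z_i-k\gamma}\le2e^{h+2}.
$$

It therefore arrives during the trial with probability at least $1/2$. It then stays until the end with probability at least $e^{-4e^2}$. By independence, the trial ends at $z$ with probability at least $c^N$, where $c=e^{-4e^2}/2$. The expected number of trials up to the first success is at most $c^{-N}$.

The mean of $e^{x_i}$ grows at rate $e^\gamma-1\le2$. At the end of a trial, $\mathbb E\sum_ie^{x_i}\le61Ne^h$. By Jensen's inequality, each trial raises $h$ by at most $\ln(61N)$ in conditional mean.

The total number of jumps is at most $N/\gamma$ times the sum of $R$ and the total rise of $h$. Its mean is thus at most $2N[R+c^{-N}\ln(61N)]$. ∎

*Proof of Theorem 3(a).* Let $z_i\in[0,1/2)$ be the remainder of $x_i(0)$ modulo $1/2$. First run with $\gamma=1/2$ until the errors equal $(z_1,\dots,z_N)$ up to a constant.

Then perform $N$ further stages. In stage $i$, use $\gamma=1-z_i$ and wait until the errors have changed, up to a constant, as follows:

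$$
(1,\dots,1,z_i,z_{i+1},\dots,z_N)\ \longrightarrow\ (1,\dots,1,1,z_{i+1},\dots,z_N).
$$

Both vectors have range at most $1$, and their difference lies in $\gamma\mathbb Z^N$, so Lemma 4 applies. After the last stage all errors are equal, and we set $f=1$. Adding the $N+1$ expected durations proves the claim. ∎

*Proof of Theorem 3(b).* Put $\gamma_*=R+3\ln N$ and work in rounds of $N$ steps. Call a bin *aligned* if its error at the start of a round equals the minimum $x_{\min}$.

Use $\gamma=\gamma_*$ for the first $N-1$ steps of a round. If they visit distinct bins, let $j$ be the remaining bin, and use $\gamma=\gamma_*-(x_j-x_{\min})$ for the last step. A round without a repeated bin aligns $j$, keeps aligned bins aligned, and does not increase the range. The rule sets $f=1$ after a repeat, or once all bins are aligned.

When $k$ bins remain unvisited in a round, the probability of a repeat is at most $Ne^{R-\gamma_*}/k=1/(N^2k)$. Over $\lceil2N\ln N\rceil$ rounds, the process can therefore be coupled to one that samples without replacement in each round, with failure probability at most $C(\ln N)^2/N$.

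In the latter process, the last bin of a round maximizes $E_ie^{x_i}$, where the $E_i$ are independent exponential variables. Unaligned bins have larger $x_i$ than aligned ones. If there are $u$ of them, the last bin is thus unaligned with probability at least $u/N$. Each round multiplies $\mathbb Eu$ by at most $1-1/N$. After all the rounds $\mathbb Eu\le1/N$, which proves the claim. ∎

## IV. Conclusions and Discussions

In the generic setting, the optimal mean-square error of the WL algorithm is $(1+o(1))N/T$ from the end of the initial transient through all times subexponential in $N$. The $1/t$ algorithm attains it. In this range, the interval of exponents left by Zhou and Su [3] closes at the Monte Carlo value. Measuring the fluctuation of the estimate in order to tune $f$ cannot improve even the leading constant, because the exact density of states would not improve it either.

At longer times the conclusion reverses. For fixed $N$, a bounded informed rule reaches zero error in finite time, although every bin is still drawn at random. No power-law lower bound can therefore hold for all rules at all times. The rules of Theorem 3 use $g$, so they are not methods for computing it. Their role is to show that the restrictions in Theorem 2 cannot be removed.

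Our results concern the running estimate, with each bin drawn from the current distribution as in Refs. [3,4]. They do not cover correlated local moves, where the next bin is partly predictable. The constant $K$ supplied by the proof is also very large, so Theorem 2 describes the scaling with $N$ and gives no numerical guarantee for small systems. The best constant in the exponent of $e^{\Theta(N)}$ remains open, as does the exact power of $N$ at which a large modification factor permits exact convergence in polynomial time.
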